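\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\imp}{\mathbin{\Rightarrow}}
\newcommand{\dimp}{\mathbin{\Leftarrow}}
\newcommand{\iiff}{\mathbin{\Leftrightarrow}}
\newcommand{\nx}{\mathsf X}
\newcommand{\y}{\mathsf Y}
\newcommand{\nec}{\mathsf G}
\newcommand{\has}{\mathsf H}
\newcommand{\until}{\mathbin{\mathsf U}}
\newcommand{\since}{\mathbin{\mathsf S}}
\newcommand{\gtl}{\mathsf{GTL}}
\newcommand{\gtlreal}{\gtl_{\mathbb R}}
\newcommand{\gtlrel}{\gtl_{\mathrm{rel}}}
\newcommand{\ltl}{\mathsf{LTL}}
\newcommand{\lan}{\mathcal L}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\Rc}{\mathrel{R_{\mathrm c}}}
\newcommand{\Rcs}{\mathrel{R_{\mathrm c}^{*}}}
\newcommand{\Rs}{\mathrel{R^{*}}}
\newcommand{\Rp}{\mathrel{R^{+}}}

\newtheorem{theorem}{Theorem}[section]
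\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{G\"odel--Dummett linear temporal logic\\ via order automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aguilera, Di\'eguez, Fern\'andez-Duque, and McLean showed that linear temporal logic over a G\"odel--Dummett base has the same validities under its real-valued and bi-relational semantics, that a natural Hilbert calculus derives exactly these validities, and that the validity problem is PSPACE-complete. We give a short proof of all three results, for the full language with co-implication and with past and future tenses. In place of quasimodels we use tuples of real truth values, on which the order automorphisms of the unit interval act. A truth function that commutes with these automorphisms is defined by a formula, so the induction axioms apply to it. This shows that every underivable formula has a certain finite witness, a `lasso'. Repeating the loops of a lasso, rescaled by automorphisms, produces a countermodel, and a lasso can be searched for in polynomial space.
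\end{abstract}

\section{Introduction}

Linear temporal logic ($\ltl$) describes how a system evolves, and G\"odel--Dummett logic allows statements to hold to a degree. Their combination, \emph{G\"odel temporal logic}, can be read either as a fuzzy logic with values in $[0,1]$ or as a superintuitionistic logic over bi-relational frames. Aguilera, Di\'eguez, Fern\'andez-Duque, and McLean~\cite{ADFM} proved that these readings have the same validities, that the validities are axiomatised by a Hilbert calculus, and that they form a \textsc{pspace}-complete set. In this article we reprove these results (Theorems~\ref{thm:main} and~\ref{thm:pspace}) for the same language, semantics, and calculus.

The difficulty is that the value of `henceforth $p$' is an infimum that may never be attained, and similarly for the supremum in `until'. So one cannot, as in $\ltl$, require that every eventuality be fulfilled at some moment. The solution in~\cite{ADFM} is to slice each moment into a chain of two-valued worlds, and to link the chains by convex relations with four confluence properties. The resulting \emph{quasimodels} are obtained by a quotient and a convex closure, and are unwound by growing ordered grids of paths. Completeness then needs two families of characteristic formulas, the complexity bound needs ultimately periodic quasimodels, and the agreement of the semantics needs a L\"owenheim--Skolem argument and a continuous embedding.

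We use none of these constructions. A moment is simply a tuple of real numbers, called a \emph{state}, and the work is done by two observations about the order automorphisms of $[0,1]$.
\begin{enumerate}
\item The infimum of the values of a formula over all states reachable from $s$ is a function of $s$ that commutes with automorphisms, and so is the supremum. Any such function is defined by a formula. One application of an induction axiom to this formula shows that eventualities can be fulfilled \emph{approximately}.
\item An interval containing at most one value of $s$ can be made arbitrarily short by an automorphism fixing $s$. Hence `fulfilled to any accuracy' is a condition on the order of finitely many numbers.
\end{enumerate}
All the results then come from one cycle of implications. An underivable formula has a lasso; a lasso gives a real-valued countermodel; this gives a bi-relational countermodel; and a formula with a countermodel is underivable.

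The proof is self-contained apart from textbook facts about lattices, Heyting algebras, and countable orders, and two results used only in Section~\ref{sec:pspace}: Savitch's theorem and the \textsc{pspace}-hardness of classical $\ltl$.

\subsubsection*{Related work}

The closest work is~\cite{ADFM} and its precursors~\cite{Time,Calculus}, which treat the unary future tenses. We know of no other proof of their theorems. Quasimodel methods have since been applied to bi-intuitionistic $\ltl$; see~\cite{Zenger}. From~\cite{ADFM} we retain two easy reductions (Lemma~\ref{lem:transfer} and the lower bound) and the plan of applying the induction axioms to a formula that describes reachability in a filtration. That plan, and the use of lassos, go back to the classical theory~\cite{KP,SC,LP}.

Abstracting tuples of numbers to their order types is the standard technique for constraint $\ltl$ over dense orders~\cite{BC,DD}, and Borgwardt, Distel, and Pe\~naloza use it for G\"odel description logics~\cite{BDP,BDPgen}. Caicedo, Metcalfe, Rodr\'iguez, and Rogger~\cite{CMRR} realise unattained infima in G\"odel modal logics by taking rescaled copies of a model, which is the idea behind our second observation. The formula in Lemma~\ref{lem:definable} is a chain normal form~\cite{BV,BCZ}, and the language of equivariance is borrowed from automata over ordered data~\cite{BKL}. Lemma~\ref{lem:separate} is a form of the known completeness of bi-intuitionistic logic with both linearity axioms for chains (see~\cite{BMM}); we include a proof. Our contribution is the use of equivariance to apply the induction axioms (Lemma~\ref{lem:key}), together with the lasso criterion that serves all three results at once.

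\subsubsection*{Structure of the article}

\noindent Section~\ref{sec:syntax}: \textbf{Syntax and semantics}. We recall the language and its two semantics.

\smallskip\noindent Section~\ref{sec:real}: \textbf{Real-valued versus bi-relational validity}. We turn real-valued countermodels into bi-relational ones.

\smallskip\noindent Sections~\ref{sec:states} and~\ref{sec:unwind}: \textbf{Lassos}. We define lassos and unwind them into models.

\smallskip\noindent Section~\ref{sec:calculus}: \textbf{A Hilbert-style deductive calculus}. We recall the calculus, check soundness, and describe its Lindenbaum algebra.

\smallskip\noindent Sections~\ref{sec:canonical} and~\ref{sec:complete}: \textbf{Completeness}. We find a lasso for each underivable formula.

\smallskip\noindent Section~\ref{sec:pspace}: \textbf{PSPACE-complete complexity}. We search for lassos in polynomial space.

\section{Syntax and semantics}\label{sec:syntax}

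The language $\lan$ is built from countably many variables using the \define{connectives} $\wedge,\vee,\imp,\dimp$, the unary tenses $\nx,\y,\nec,\has$, and the binary tenses $\until,\since$. For a fixed variable $p$ we write $\top$ for $p\imp p$ and $\bot$ for $p\dimp p$. Further, $\neg\alpha$ is $\alpha\imp\bot$, and $\alpha\iiff\beta$ is $(\alpha\imp\beta)\wedge(\beta\imp\alpha)$. The \define{mirror image} of a formula or an argument is obtained by exchanging $\nx,\nec,\until$ with $\y,\has,\since$ respectively and reversing time.

On a chain with least element $0$ and greatest element $1$, we interpret $\wedge$ as $\min$ and $\vee$ as $\max$, and put
\[
x\imp y=\begin{cases}1&\text{if }x\le y,\\ y&\text{otherwise,}\end{cases}
\qquad
x\dimp y=\begin{cases}0&\text{if }x\le y,\\ x&\text{otherwise.}\end{cases}
\]

\begin{definition}[real-valued semantics]
A \define{flow} is a set $T$ with a bijection $S\colon T\to T$. Let $C$ be a complete chain. A \define{$C$-valuation} on $(T,S)$ is a map $V\colon\lan\times T\to C$ such that, for each $t$, the map $V(\cdot,t)$ commutes with the connectives and, writing $\alpha_n$ for $V(\alpha,S^n(t))$,
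\begin{gather*}
V(\nx\alpha,t)=\alpha_1,\qquad V(\nec\alpha,t)=\inf_{n\ge0}\alpha_n,\\
V(\alpha\until\beta,t)=\sup_{n\ge0}\min\{\alpha_0,\dots,\alpha_{n-1},\beta_n\}.
\end{gather*}
The clauses for $\y,\has,\since$ are the same with $S^{-1}$ in place of $S$. A \define{real-valued model} is a flow with a $[0,1]$-valuation. It \define{falsifies} $\varphi$ if $V(\varphi,t)<1$ for some $t$.
\end{definition}

\begin{definition}[bi-relational semantics]
A \define{bi-relational model} consists of a linear order $(W,\le)$, a flow $(T,S)$, and sets $\val\alpha\subseteq W\times T$ for $\alpha\in\lan$, subject to the following. For each variable $q$, the set $\val q$ is downward closed in the first coordinate. The connectives $\wedge,\vee$ are intersection and union, and the tenses have their classical meaning on each row $\{w\}\times T$. Finally,
\begin{itemize}
\item $(w,t)\in\val{\alpha\imp\beta}$ if and only if no $v\le w$ has $(v,t)\in\val\alpha\setminus\val\beta$;
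\item $(w,t)\in\val{\alpha\dimp\beta}$ if and only if some $v\ge w$ has $(v,t)\in\val\alpha\setminus\val\beta$.
\end{itemize}
The model \define{falsifies} $\varphi$ if $\val\varphi\ne W\times T$.
\end{definition}

We write $\gtlreal$ and $\gtlrel$ for the sets of formulas falsified by no real-valued model and by no bi-relational model, respectively. The flow $\mathbb Z$ always carries the successor function.

\section{Real-valued versus bi-relational validity}\label{sec:real}

Both semantics are instances of valuations in a complete chain. Let $D(W)$ be the chain of downward closed subsets of a linear order $W$.

\begin{lemma}\label{lem:downsets}
The equation $V(\alpha,t)=\{w\mid(w,t)\in\val\alpha\}$ identifies the bi-relational models on $W$ and $(T,S)$ with the $D(W)$-valuations on $(T,S)$.
\end{lemma}

\begin{proof}
Infima and suprema in $D(W)$ are intersections and unions, so we need only compare the clauses for $\imp$ and $\dimp$ on arguments $A,B\in D(W)$. If $A\subseteq B$, the bi-relational clauses give $W$ and $\varnothing$. Otherwise fix $a\in A\setminus B$. For $w\notin B$ we have $\min\{a,w\}\in A\setminus B$, so the implication holds exactly on $B$. For $w\in A$ we have $\max\{a,w\}\in A\setminus B$, so the co-implication holds exactly on $A$.
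\end{proof}

We need to transfer countermodels in only one direction. The argument is that of~\cite[Lemma~3.1]{ADFM}.

\begin{lemma}\label{lem:transfer}
If a real-valued model on $\mathbb Z$ falsifies $\varphi$, then so does some bi-relational model.
\end{lemma}

\begin{proof}
Let $W$ be $(0,1)$ with the countably many values of the valuation $V$ removed. Define $d\colon[0,1]\to D(W)$ by $d(x)=\{w\in W\mid w<x\}$. As $W$ is dense, $d$ is strictly increasing. It preserves $0$ and $1$, and hence the connectives. It also preserves all suprema, and all infima whose value is not in $W$. Thus $d\circ V$ is a $D(W)$-valuation, and $V(\varphi,t)<1$ implies $d(V(\varphi,t))\ne W$.
\end{proof}

\section{States and lassos}\label{sec:states}

Fix a formula $\varphi$, and let $\Sigma$ be the set of subformulas of $\varphi$, $\nec\top$, and $\has\bot$. The members of $\Sigma$ of the form $\nec\beta$ or $\alpha\until\beta$ are the \define{future eventualities}, and those of the form $\has\beta$ or $\alpha\since\beta$ are the \define{past eventualities}. In each case $\beta$ is the \define{goal}. The two extra formulas ensure that $\top,\bot\in\Sigma$ and that there are eventualities of both kinds.

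\begin{definition}\label{def:state}
A \define{state} is a map $s\colon\Sigma\to[0,1]$ that commutes with the connectives. For an eventuality $e$ and $x\in[0,1]$, put
\[
e[s](x)=\begin{cases}
\min\{s(\beta),x\}&\text{if $e$ is $\nec\beta$ or $\has\beta$,}\\
\max\{s(\beta),\min\{s(\alpha),x\}\}&\text{if $e$ is $\alpha\until\beta$ or $\alpha\since\beta$.}
\end{cases}
\]
For states $s,u$, we write $s\mathrel Ru$ if
\begin{enumerate}
\item $s(\nx\alpha)=u(\alpha)$ for all $\nx\alpha\in\Sigma$, and $s(e)=e[s](u(e))$ for all future eventualities $e$;
\item $u(\y\alpha)=s(\alpha)$ for all $\y\alpha\in\Sigma$, and $u(e)=e[u](s(e))$ for all past eventualities $e$.
\end{enumerate}
A \define{path} is a sequence of states in which consecutive terms are related by $R$. We write $R^+$ for the transitive closure of $R$, and $R^*$ for its reflexive transitive closure.
\end{definition}

An \define{automorphism} is an increasing bijection $g$ of $[0,1]$. It preserves the connectives, infima, and suprema. So if $s,u$ are states, then $gs=g\circ s$ is a state, and $s\mathrel Ru$ if and only if $gs\mathrel Rgu$. Two tuples of states are \define{similar}, written $\cong$, if a single automorphism carries one to the other.

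By linear interpolation, a strictly increasing map between finite subsets of $[0,1]$ that fixes $0$ and $1$ extends to an automorphism. Every state takes the values $0$ and $1$, so the similarity class of $(s_1,\dots,s_k)$ is determined by which of the comparisons $s_i(\alpha)\le s_j(\beta)$ hold. In particular, there are only finitely many similarity classes of states.

\begin{definition}\label{def:lasso}
Let $e$ be an eventuality with goal $\beta$. The \define{$e$-gap} of a state $u$ is the closed interval with endpoints $u(e)$ and $u(\beta)$.

A state $b$ is \define{forward recurrent} if for each future eventuality $e$ there are states $u,b'$ such that
\[
b\Rs u\Rp b'\cong b
\]
and the $e$-gap of $u$ contains at most one point of the range of $b$. \define{Backward recurrence} is the mirror image, using past eventualities and the converse of $R$.

A \define{lasso} for $\varphi$ is a triple of states $a\Rs s\Rs b$ such that $a$ is backward recurrent, $s(\varphi)<1$, and $b$ is forward recurrent.
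\end{definition}

Note that any state similar to a forward (or backward) recurrent state is again forward (or backward) recurrent.

\begin{example}
The formula $\nec\neg\neg p\imp\neg\neg\nec p$ fails exactly when the future values of $p$ are positive with infimum $0$. Then the $\nec p$-gap never shrinks to a point. Let $b$ and $u$ be the states that send $p$ to $1/2$ and $1/4$ respectively, and that both send $\nec p,\nec\neg\neg p,\nec\top,\has\bot$ to $0,1,1,0$. Then $b\mathrel Ru\mathrel Ru\cong b$, and the $\nec p$-gap $[0,1/4]$ of $u$ meets the range of $b$ only in $0$. All other gaps are single points, and $(b,b,b)$ is a lasso.
\end{example}

\section{From lassos to real-valued models}\label{sec:unwind}

A path is a model as soon as its gaps become arbitrarily short.

\begin{lemma}\label{lem:truth}
Let $(s_t)_{t\in\mathbb Z}$ be a path. Suppose that the length of the $e$-gap of $s_t$ has lower limit $0$ as $t\to+\infty$ for each future eventuality $e$, and as $t\to-\infty$ for each past eventuality $e$. Let $V$ be a $[0,1]$-valuation on $\mathbb Z$ with $V(q,t)=s_t(q)$ for all variables $q\in\Sigma$ and all $t$. Then $V(\gamma,t)=s_t(\gamma)$ for all $\gamma\in\Sigma$ and all $t$.
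\end{lemma}

\begin{proof}
We use induction on $\gamma$. The cases of the connectives, $\nx$, and $\y$ are immediate from Definition~\ref{def:state}. Let $e$ be a future eventuality with goal $\beta$; the past case is the mirror image. Fix $t$, and for $n>t$ put
\[
F_n=e[s_t]\circ e[s_{t+1}]\circ\dots\circ e[s_{n-1}].
\]
By the definition of $R$, we have $s_t(e)=F_n(s_n(e))$. By the induction hypothesis and distributivity, $F_n(s_n(\beta))$ is the infimum or supremum defining $V(e,t)$, truncated at time $n$. It therefore tends to $V(e,t)$. Each $e[s]$ is $1$-Lipschitz, so
\[
|s_t(e)-F_n(s_n(\beta))|\le|s_n(e)-s_n(\beta)|.
\]
The right-hand side has lower limit $0$, whence $s_t(e)=V(e,t)$.
\end{proof}

\begin{proposition}\label{prop:unwind}
If $\varphi$ has a lasso, then a real-valued model on $\mathbb Z$ falsifies $\varphi$.
\end{proposition}

\begin{proof}
Let $b$ be forward recurrent, $e$ a future eventuality, and $0<\varepsilon<1$. Take $b\Rs u\Rp b'\cong b$ as in Definition~\ref{def:lasso}, and let $[y,z]$ be the $e$-gap of $u$. Let $x$ be the value of $b$ in $[y,z]$ if there is one, and any point of $[y,z]$ otherwise. The map that fixes the values of $b$ and sends
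\[
y\mapsto x+\varepsilon(y-x),\qquad z\mapsto x+\varepsilon(z-x)
\]
is well defined and strictly increasing, so it extends to an automorphism $g$. Then $b=gb\Rs gu\Rp gb'$, and the $e$-gap of $gu$ has length at most $\varepsilon$. Moreover $gb'\cong b$ is again forward recurrent, so this step can be repeated from $gb'$.

Now let $a\Rs s\Rs b$ be a lasso, and take a finite path from $a$ through $s$ to $b$. Extend it to the right by repeating the step above, letting $e$ cycle through the future eventualities and $\varepsilon$ tend to $0$. Extend it to the left in the mirror-image way. The result satisfies the hypothesis of Lemma~\ref{lem:truth}. Since every assignment to the variables extends to a valuation, we obtain a model in which $\varphi$ takes the value $s(\varphi)<1$.
\end{proof}

\section{A Hilbert-style deductive calculus}\label{sec:calculus}

The following is the calculus of~\cite[Definition~7.1]{ADFM}.

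\begin{definition}
The logic $\gtl$ is generated by the following axioms and rules.
\begin{enumerate}
\item[I.] All substitution instances of intuitionistic tautologies.
\item[II.] (a) $\alpha\imp(\beta\vee(\alpha\dimp\beta))$;\\
(b) from $\alpha\imp\beta$ infer $(\alpha\dimp\gamma)\imp(\beta\dimp\gamma)$;\\
(c) from $\alpha\imp(\beta\vee\gamma)$ infer $(\alpha\dimp\beta)\imp\gamma$.
\item[III.] (a) $(\alpha\imp\beta)\vee(\beta\imp\alpha)$;\qquad (b) $\neg((\alpha\dimp\beta)\wedge(\beta\dimp\alpha))$.
\item[IV.] The following axioms and their mirror images:\\
(a) $\neg\nx\bot$;\\
(b) $\nx(\alpha\vee\beta)\imp(\nx\alpha\vee\nx\beta)$;\\
(c) $(\nx\alpha\wedge\nx\beta)\imp\nx(\alpha\wedge\beta)$;\\
(d) $\nx(\alpha\imp\beta)\iiff(\nx\alpha\imp\nx\beta)$;\\
(e) $\nec(\alpha\imp\beta)\imp(\nec\alpha\imp\nec\beta)$;\\
(f) $\nec(\alpha\imp\beta)\imp((\gamma\until\alpha)\imp(\gamma\until\beta))$;\\
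(g) $\nec(\alpha\imp\beta)\imp((\alpha\until\gamma)\imp(\beta\until\gamma))$;\\
(h) $\nec\alpha\imp(\alpha\wedge\nx\nec\alpha)$;\\
(i) $(\beta\vee(\alpha\wedge\nx(\alpha\until\beta)))\imp(\alpha\until\beta)$;\\
(j) $\nec(\alpha\imp\nx\alpha)\imp(\alpha\imp\nec\alpha)$;\\
(k) $\nec((\beta\wedge\nx\alpha)\imp\alpha)\imp((\beta\until\alpha)\imp\alpha)$.
\item[V.] $\alpha\iiff\nx\y\alpha$ and $\alpha\iiff\y\nx\alpha$.
\item[VI.] Modus ponens, and necessitation for each of $\nx,\y,\nec,\has$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:sound}
$\gtl\subseteq\gtlreal$ and $\gtl\subseteq\gtlrel$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:downsets}, it suffices to show that theorems take the value $1$ at all times under any valuation in a complete chain. Such a chain is a Heyting algebra in which $x\dimp y\le z$ if and only if $x\le y\vee z$. Together with linearity, this accounts for I--III and modus ponens. Necessitation, V, and IV(a)--(d), (h), (i) are immediate from the clauses for the tenses.

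Each remaining axiom has an antecedent $\nec(\cdots)$; let $c$ be its value. In (e)--(g) we have $c\wedge\alpha_n\le\beta_n$ for all $n\ge0$, and we compare the infima or suprema term by term. In (j), induction gives $c\wedge\alpha_0\le\alpha_n$ for all $n\geq0$. In (k), applying $c\wedge\beta_i\wedge\alpha_{i+1}\le\alpha_i$ for $i=n-1,\dots,0$ gives $c\wedge\beta_0\wedge\dots\wedge\beta_{n-1}\wedge\alpha_n\le\alpha_0$. As $\wedge$ distributes over suprema, the axioms follow.
\end{proof}

Write $\alpha\le\beta$ if $\alpha\imp\beta\in\gtl$. Let $\mathcal A$ be the poset obtained by identifying provably equivalent formulas; we denote its elements by their representatives.

\begin{lemma}\label{lem:algebra}
The following statements and their mirror images hold in $\mathcal A$.
\begin{enumerate}
\item $\mathcal A$ is a Heyting algebra with bounds $\bot,\top$, and $\alpha\dimp\beta$ is the least $\gamma$ with $\alpha\le\beta\vee\gamma$.
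\item $\nx$ and $\y$ are mutually inverse bijections that preserve the connectives.
\item $\nec\beta=\beta\wedge\nx\nec\beta$. If $\theta\le\beta\wedge\nx\theta$, then $\theta\le\nec\beta$.
\item $\alpha\until\beta=\beta\vee(\alpha\wedge\nx(\alpha\until\beta))$. If $\beta\vee(\alpha\wedge\nx\theta)\le\theta$, then $\alpha\until\beta\le\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~1 follows from I, II(a), and II(c); in particular $\bot\le\gamma$ because $p\le p\vee\gamma$. The maps $\nx,\y$ are monotone by necessitation and IV(d), and mutually inverse by V. So they are order automorphisms of $\mathcal A$. By item~1 the connectives are determined by the order, which gives item~2.

If $\theta\le\beta\wedge\nx\theta$, then $\theta\le\nec\theta\le\nec\beta$ by necessitation, IV(j), and IV(e). With IV(h), this says that $\nec\beta$ is the greatest post-fixed point of the monotone map $\theta\mapsto\beta\wedge\nx\theta$, so it is a fixed point. If $\beta\vee(\alpha\wedge\nx\theta)\le\theta$, then $\alpha\until\beta\le\alpha\until\theta\le\theta$ by necessitation, IV(f), and IV(k). With IV(i), this makes $\alpha\until\beta$ the least pre-fixed point of $\theta\mapsto\beta\vee(\alpha\wedge\nx\theta)$, and so again a fixed point.
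\end{proof}

\section{Canonical states and characteristic formulas}\label{sec:canonical}

A \define{canonical valuation} is a map $h\colon\mathcal A\to[0,1]$ that commutes with the four connectives. No condition involving the tenses is imposed. There are enough of these maps to detect underivability.

\begin{lemma}\label{lem:separate}
If $h(\alpha)\le h(\beta)$ for every canonical valuation $h$, then $\alpha\le\beta$.
\end{lemma}

\begin{proof}
Suppose $\alpha\not\le\beta$. Then $\alpha\imp\beta$ lies in a maximal proper lattice ideal $I$ of $\mathcal A$. By distributivity, the complement $F$ of $I$ is a prime filter. Let $q\colon\mathcal A\to\mathcal A/F$ be the quotient map of Heyting algebras, so that $q(x)\le q(y)$ if and only if $x\imp y\in F$. Then $q(\alpha)\not\le q(\beta)$, and $\mathcal A/F$ is a chain by III(a). A countable chain with distinct endpoints embeds in $[0,1]$ with its endpoints going to $0$ and $1$, and such an embedding preserves the connectives. So it remains to check that $q$ preserves $\dimp$.

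If $q(x)>q(y)$, then $x\dimp y\le x\le y\vee(x\dimp y)$ gives $q(x\dimp y)=q(x)$.

If $q(x)\le q(y)$, put $d=x\imp y\in F$. By maximality, $d\vee i=\top$ for some $i\in I$. Since $q(i)<1=q(d)$, the first case gives $q(d\dimp i)=1$. By III(b), the element $j=i\dimp d$ then has $q(j)=0$. Now $\top=d\vee i\le d\vee j$, so $x\le(x\wedge d)\vee j\le y\vee j$. Hence $x\dimp y\le j$ and $q(x\dimp y)=0$.
\end{proof}

If $h$ is a canonical valuation, then so are $h\circ\nx$ and $h\circ\y$, by Lemma~\ref{lem:algebra}, and so is $g\circ h$ for any automorphism $g$ of $[0,1]$.

\begin{definition}
The \define{canonical states} are the restrictions $h|_\Sigma$ of canonical valuations. We write $s\Rc u$ if $s=h|_\Sigma$ and $u=(h\circ\nx)|_\Sigma$ for some canonical valuation $h$.
\end{definition}

The set of canonical states and the relation $R_{\mathrm c}$ are invariant under automorphisms. Since $k=h\circ\nx$ is equivalent to $h=k\circ\y$, the mirror image of $R_{\mathrm c}$ is its converse, and every canonical state has both a successor and a predecessor. Moreover $R_{\mathrm c}\subseteq R$: apply $h$ to the equations in items~3 and~4 of Lemma~\ref{lem:algebra}, and $k$ to their mirror images.

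Call a function $f$ from canonical states to $[0,1]$ \define{equivariant} if $f(gs)=g(f(s))$ for all canonical states $s$ and automorphisms $g$.

\begin{lemma}\label{lem:definable}
For every equivariant $f$ there is a formula $\theta$ such that $h(\theta)=f(h|_\Sigma)$ for all canonical valuations $h$.
\end{lemma}

\begin{proof}
Every automorphism fixing $s$ fixes $f(s)$, whereas any point outside the range of $s$ is moved by some automorphism fixing $s$. Hence $f(s)=s(\gamma_s)$ for some $\gamma_s\in\Sigma$. By equivariance, $f(u)=u(\gamma_s)$ for all $u\cong s$.

The formula $\neg(\alpha\dimp\beta)$ has value $1$ under $h$ if $h(\alpha)\le h(\beta)$, and $0$ otherwise. So, with $\alpha,\beta$ ranging over $\Sigma$, the \define{characteristic formula}
\[
\chi_s=\bigwedge_{s(\alpha)\le s(\beta)}\neg(\alpha\dimp\beta)\ \wedge\bigwedge_{s(\alpha)>s(\beta)}\neg\neg(\alpha\dimp\beta)
\]
has value $1$ if $h|_\Sigma\cong s$, and $0$ otherwise. Take $\theta=\bigvee_s(\chi_s\wedge\gamma_s)$, where $s$ ranges over representatives of the finitely many similarity classes of canonical states.
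\end{proof}

\section{Completeness}\label{sec:complete}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $b$ be a canonical state, $e$ a future eventuality, and $\varepsilon>0$. Then there is $u$ with $b\Rcs u$ whose $e$-gap has length less than $\varepsilon$. The mirror image also holds.
\end{lemma}

\begin{proof}
Suppose first that $e=\nec\beta$. The function
\[
f(s)=\inf\{u(\beta)\mid s\Rcs u\}
\]
is equivariant, so Lemma~\ref{lem:definable} provides a formula $\theta$ defining it. Clearly $f(s)\le s(\beta)$, and $f(s)\le f(u)$ whenever $s\Rc u$. Thus $h(\theta)\le h(\beta)$ and $h(\theta)\le h(\nx\theta)$ for every canonical valuation $h$. By Lemma~\ref{lem:separate}, $\theta\le\beta\wedge\nx\theta$, and so $\theta\le e$ by Lemma~\ref{lem:algebra}. Hence whenever $b\Rcs u$,
\[
f(b)\le f(u)\le u(e)\le u(\beta).
\]
Choose such a $u$ with $u(\beta)<f(b)+\varepsilon$.

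If $e=\alpha\until\beta$, use instead $f(s)=\sup\{u(\beta)\mid s\Rcs u\}$. This time the defining formula satisfies $\beta\vee\nx\theta\le\theta$, so $e\le\theta$. Hence whenever $b\Rcs u$,
\[
u(\beta)\le u(e)\le f(u)\le f(b),
\]
and we choose such a $u$ with $u(\beta)>f(b)-\varepsilon$.
\end{proof}

\begin{proposition}\label{prop:lasso}
If $\varphi\notin\gtl$, then $\varphi$ has a lasso.
\end{proposition}

\begin{proof}
As $\top\not\le\varphi$, Lemma~\ref{lem:separate} gives a canonical state $s$ with $s(\varphi)<1$. For a canonical state $u$, let $K(u)$ be the finite set of similarity classes of the states $v$ with $u\Rcs v$. Among the states $b$ with $s\Rcs b$, choose one with $K(b)$ minimal. We claim that $b$ is forward recurrent.

Let $e$ be a future eventuality, and let $\varepsilon$ be the least distance between distinct values of $b$. Lemma~\ref{lem:key} gives $u$ with $b\Rcs u$ whose $e$-gap is shorter than $\varepsilon$, and so contains at most one value of $b$. Take $v$ with $u\Rc v$. Then $K(v)\subseteq K(b)$, and equality holds by minimality. So $v\Rcs b'$ for some $b'\cong b$. As $R_{\mathrm c}\subseteq R$, we have $b\Rs u\Rp b'$, proving the claim.

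The mirror-image argument gives a backward recurrent $a$ with $a\Rs s$.
\end{proof}

\begin{theorem}\label{thm:main}
$\gtl=\gtlreal=\gtlrel$, and a formula belongs to this set if and only if it has no lasso.
\end{theorem}

\begin{proof}
If $\varphi\notin\gtl$, then $\varphi$ has a lasso by Proposition~\ref{prop:lasso}. If $\varphi$ has a lasso, then it belongs to neither $\gtlreal$ nor $\gtlrel$, by Proposition~\ref{prop:unwind} and Lemma~\ref{lem:transfer}. If $\varphi$ lies outside either of these sets, then $\varphi\notin\gtl$ by Proposition~\ref{prop:sound}.
\end{proof}

\section{PSPACE-complete complexity}\label{sec:pspace}

We use two classical results. Nondeterministic and deterministic polynomial space coincide~\cite{Savitch}. Validity over $\mathbb N$ for classical $\ltl$ with the tenses $\nx$ and $\until$ is \textsc{pspace}-hard~\cite{SC}.

\begin{theorem}\label{thm:pspace}
The validity problem for G\"odel temporal logic is \textsc{pspace}-complete.
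\end{theorem}

\begin{proof}
For hardness we follow~\cite{ADFM}, and replace each variable $q$ of a classical formula by $\neg\neg q$. In a real-valued model $\neg\neg q$ takes only the values $0$ and $1$, on which all the clauses are classical. Conversely, every classical model on $\mathbb N$ is the non-negative half of a $\{0,1\}$-valued model on $\mathbb Z$. So the translation preserves and reflects validity.

For membership, it suffices by Theorem~\ref{thm:main} and Savitch's theorem to find a lasso nondeterministically in polynomial space. Call a state \emph{small} if its values are multiples of $1/(3|\Sigma|)$. A small state takes polynomial space, and any triple of states is similar to a triple of small states. Being a state, $R$, and $\cong$ can all be checked in polynomial time on small inputs.

The machine stores a pair $(b,u)$ of small states. In a \emph{move}, it guesses small states $b',u',v'$ with $(b',u')\cong(b,u)$ and $u'\mathrel Rv'$, and replaces its pair by $(b',v')$. Runs of moves from $(b,b)$ correspond to paths $b=u_0\mathrel Ru_1\mathrel R\cdots$, with the $i$th stored pair similar to $(b,u_i)$. Indeed, the machine can follow a given path by guessing a small copy of $(b,u_i,u_{i+1})$ at each move. Conversely, if the guess satisfies $(b',u')=(gb,gu_i)$, then $u_{i+1}=g^{-1}v'$ continues the path.

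To verify that a small state $b$ is forward recurrent, the machine treats each future eventuality $e$ in turn, starting each time from $(b,b)$. It moves until the $e$-gap of the second component contains at most one value of the first. It then makes one or more further moves, and stops when the two components are similar. Both conditions depend only on the similarity class of the stored pair, so some run succeeds exactly when $b$ is forward recurrent.

To find a lasso, the machine guesses a small state $s$ with $s(\varphi)<1$, makes some number of moves from $(s,s)$, and verifies that the second component is forward recurrent. It then performs the mirror image of this, again from $(s,s)$. Since recurrence is invariant under similarity, some run accepts exactly when $\varphi$ has a lasso. Only a bounded number of small states are stored at any time.
\end{proof}

\section{Concluding remarks}

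We have obtained the agreement of the two semantics, the completeness of the calculus, and its \textsc{pspace}-completeness from a single criterion, the existence of a lasso. The finite quasimodel property, which is the means to these results in~\cite{ADFM}, is neither used nor reproved here. The finiteness we need is only that a finite set has finitely many orderings.

The proof also shows that the calculus can be trimmed. Rule II(b), Axioms IV(a)--(c) and IV(g), and their mirror images play no part in Lemma~\ref{lem:algebra} or in Sections~\ref{sec:canonical} and~\ref{sec:complete}. Deleting them therefore leaves the set of theorems unchanged.

Lemma~\ref{lem:definable} makes no reference to time. It is natural to ask whether it also leads to short completeness proofs for G\"odel versions of other fixed-point logics, such as $\mathsf{PDL}$ or logics of common knowledge.

\end{document}
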